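\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Anchored spirals in geometric flows:\\ perpendicular contact and the onset of instability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study spirals that are attached to a large disk and move with normal velocity $V+D_2\kappa-D_4\kappa_{ss}$. We prove that rigidly rotating spirals exist for all contact angles up to and including the perpendicular one, for every value of the line tension $D_2$. For acute angles we determine the leading eigenvalues of the linearization, both in annuli and outside a disk. This gives a sharp stability threshold in $D_2$, with a correction governed by the zeros of the Airy function. In annuli we obtain nonlinear stability, instability, and Hopf bifurcation. The results establish the oscillatory instability predicted by Cortez, Li, Mihm, Xu, Yu, and Scheel, and correct the predicted threshold by a factor $81^{1/3}$.
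\end{abstract}

\section{Introduction}

A spiral wave acts as a pacemaker for the medium around it, so it matters when such a wave exists and how it loses stability. For reaction-diffusion systems there is a general framework for these questions \cite{SSspiral}, but its spectral hypotheses are hard to verify. More can be proved when the spiral arm is replaced by a curve that follows a geometric law. For driven curvature flow, existence and stability results were obtained in \cite{FIM,LS}. The stability proofs rely on a comparison principle, which also rules out the instabilities of interest here.

Cortez, Li, Mihm, Xu, Yu, and Scheel \cite{C} considered the fourth-order law
\begin{equation}\label{e:law}
c=V+D_2\kappa-D_4\kappa_{ss},\qquad V,D_4>0,
\end{equation}
where $c$ is the normal velocity, $\kappa$ the signed curvature, and $s$ arclength. A negative line tension $D_2$ models a transverse instability of planar fronts. The curve lies in $R_\mathrm{i}<r<R_\mathrm{o}\leq\infty$ and meets the boundary circles with zero curvature and contact angles $\vartheta_\mathrm{i},\vartheta_\mathrm{o}$. It is proved in \cite{C} that rotating spirals exist for fixed $\vartheta_\mathrm{i}<\pi/2$ and large $R_\mathrm{i}$.

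Two problems were left open there. The first is the perpendicular angle $\vartheta_\mathrm{i}=\pi/2$. Here normal hyperbolicity fails, and for $D_2<0$ a fold coincides with a pair of imaginary spatial eigenvalues \cite[Rem.~3.3]{C}. The second is stability: a Hopf bifurcation at a negative value of $D_2$ was predicted formally but not proved. We address both. The small parameter is
\[
\eps=\frac{(D_4/V)^{1/3}}{R_\mathrm{i}\sin\vartheta_\mathrm{i}} .
\]
In informal terms, we show the following.

\medskip\noindent\textbf{Result 1.} Fix $V,D_4>0$ and $D_2\in\R$. For all $\vartheta_\mathrm{i}\in(0,\pi/2]$ and all $\eps$ below a bound independent of $\vartheta_\mathrm{i}$, there is a rigidly rotating, asymptotically Archimedean spiral in $r\geq R_\mathrm{i}$, with frequency $\omega=V(R_\mathrm{i}\sin\vartheta_\mathrm{i})^{-1}(1+\rmO(\eps^{1/2}))$.

\medskip\noindent\textbf{Result 2.} Fix $\vartheta_\mathrm{i}<\pi/2$, and let $D_2$ range over a bounded interval. For small $\eps$, in an annulus with compatible outer angle or outside a disk, the spiral is spectrally stable for $D_2>D_2^\mathrm{crit}$ and unstable for $D_2<D_2^\mathrm{crit}$, where
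\begin{equation}\label{e:crit}
\begin{gathered}
D_2^\mathrm{crit}=-(V^2D_4)^{1/3}\Big(\beta_*+K_1\beta_*^{-4/3}\eps^{2/3}+\rmo(\eps^{2/3})\Big),\\
\beta_*^3=\frac{7\sqrt7-17}{4}\cot^2\vartheta_\mathrm{i},
\end{gathered}
\end{equation}
and $K_1\approx3.17$ is explicit. At $D_2^\mathrm{crit}$ a simple pair of nonreal eigenvalues crosses the imaginary axis transversely. Further pairs follow at distances of order $\eps^{2/3}$.

\medskip\noindent\textbf{Result 3.} In an annulus, the spiral is nonlinearly stable for $D_2>D_2^\mathrm{crit}$ and nonlinearly unstable for $D_2<D_2^\mathrm{crit}$. Modulated rotating waves bifurcate at each of these crossings.

\medskip
The precise statements are Theorem~\ref{t:ex}, Theorem~\ref{t:spec} with Corollary~\ref{c:crit}, and Theorem~\ref{t:nl}. Result 2 confirms the mechanism proposed in \cite{C}, a transition from convective to absolute instability at the core. It differs from the prediction made there in two ways. The formula for the threshold in \cite{C} has an additional factor $81$ in $\beta_*^3$; see Remark~\ref{r:81}. Also, eigenfunctions grow at most exponentially in $r$, rather than super-exponentially; see Lemma~\ref{l:growth}.

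Several ideas come from earlier work. The value $\beta_*$ is determined by the linear spreading speed of the Kuramoto--Sivashinsky equation \cite{vS}. Absolute spectra and their relation to exponential weights are developed in \cite{SSabs}; see \cite{CRS} for slowly varying coefficients and \cite{GS} for a resulting Hopf bifurcation. Airy functions describe global modes at an upstream boundary in the Ginzburg--Landau model of \cite{CHR} and in the formal theory of \cite{MHC}, and the complex Airy operator on a half-line is studied in \cite{A}. Our contribution on the spectral side is to prove such a reduction for \eqref{e:law} while controlling the entire remaining spectrum.

\medskip\noindent\textbf{Outline.} Section~\ref{s:2} derives two compact forms of the equation. We prove existence in Section~\ref{s:3} and analyze the spectrum in Section~\ref{s:4}. Section~\ref{s:5} contains the threshold and the nonlinear results, and Section~\ref{s:6} lists open problems.

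\section{Curve evolution in polar coordinates}\label{s:2}

We measure lengths in units of $(D_4/V)^{1/3}$ and speeds in units of $V$. With $k=-\kappa$, the law \eqref{e:law} becomes
\[
c=1+\beta k+k_{ss},\qquad \beta=-D_2V^{-2/3}D_4^{-1/3},
\]
and $\eps=1/(R_\mathrm{i}\sin\vartheta_\mathrm{i})$. We write $v_0=\cot\vartheta_\mathrm{i}$ and $h=\eps^{1/3}$ throughout.

As in \cite{C}, the curve $\gamma$ is oriented outward, with unit tangent $T$, right normal $N$, and $T_s=\kappa N$. For a graph $\varphi=\Phi(r,t)$ in polar coordinates, let $\tan\psi=r\Phi_r$ and
\[
p=\langle\gamma,T\rangle=r\cos\psi,\qquad q=\langle\gamma,N\rangle=r\sin\psi .
\]
The Frenet equations and the definition of the normal velocity give
\begin{equation}\label{e:frenet}
p_s=1-kq,\qquad q_s=kp,\qquad rr_s=p,\qquad c=-p\,\Phi_t .
\end{equation}
The boundary conditions are $\psi=\pi/2-\vartheta_\mathrm{i/o}$ and $k=0$ at $r=R_\mathrm{i/o}$.

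\medskip\noindent\textbf{Rigid rotation.} For $\Phi=\phi(r)-\omega t$ we have $c=\omega p$. Setting $v=\omega q$ and differentiating in $s$, we find
\begin{gather}
k'''+\beta k'+vk=\omega,\qquad v'=kc,\qquad c=1+\beta k+k'',\label{e:ode}\\
k(0)=0,\qquad \omega=\eps c(0),\qquad v(0)=v_0\,c(0).\label{e:ic}
\end{gather}
The first equation can also be written as $c'=\omega-vk$.

\medskip\noindent\textbf{Time-dependent curves.} Let
\[
x=\tfrac\eps2(r^2-R_\mathrm{i}^2)\in(0,L),\qquad Q=\eps q,\qquad P=\eps p,\qquad E(x)=\sqrt{v_0^2+2\eps x}.
\]
Then $P^2+Q^2=\eps^2r^2=1+E^2$, and \eqref{e:frenet} gives $\partial_s=P\partial_x$ and $k=Q_x$. Therefore
\[
\Phi_t=-\eps\mathcal M(Q),\qquad \mathcal M(Q)=(PQ_{xx})_x+\frac{1+\beta Q_x}{P},\qquad P=\sqrt{1+E^2-Q^2}.
\]
From $\Phi_x=\eps Q/(P(1+E^2))$ we get $\Phi_{xt}=\eps Q_t/P^3$, and hence
\begin{equation}\label{e:pde}
Q_t=-P^3\partial_x\mathcal M(Q),\qquad Q=E\ \text{ and }\ Q_x=0\ \text{ at }x=0,L .
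\end{equation}
At $x=L$ we used the compatibility condition of \cite{C}, namely $R_\mathrm{o}\sin\vartheta_\mathrm{o}=R_\mathrm{i}\sin\vartheta_\mathrm{i}$ with $\vartheta_\mathrm{o}$ acute. We assume it whenever $R_\mathrm{o}<\infty$. For $L=\infty$, conditions at $x=L$ are omitted.

The function $Q$ determines the curve up to a rotation. Rigidly rotating spirals are the equilibria $\mathcal M(Q)=\Omega$, with $\omega=\eps\Omega$. The eikonal spiral is $Q=E$, $P=1$.

\section{Existence up to the perpendicular contact angle}\label{s:3}

In this section $R_\mathrm{o}=\infty$, primes denote derivatives in $s$, and constants $C$ depend only on $\beta$.

\begin{theorem}\label{t:ex}
For each $\beta\in\R$ there are $\eps_0,C>0$ with the following property. For all $\vartheta_\mathrm{i}\in(0,\pi/2]$ and $\eps<\eps_0$, there is a smooth solution $\Phi=\phi(r)-\omega t$ on $r\geq R_\mathrm{i}$ that satisfies the boundary conditions, with
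\[
\kappa\leq0,\qquad \lim_{r\to\infty}\phi_r=\omega,\qquad |\omega/\eps-1|\leq C\eps^{1/2}.
\]
If $\beta>0$, then $|\omega/\eps-1|\leq C\eps$.
\end{theorem}

We will use the elementary fact that every interval $[s,s+t]$ contains a point $s'$ with
\begin{equation}\label{e:mv}
k''(s')=4t^{-2}\big(k(s+t)-2k(s+t/2)+k(s)\big).
\end{equation}

\begin{lemma}\label{l:red}
Let $(k,v,\omega)$ solve \eqref{e:ode}--\eqref{e:ic} on $[0,\infty)$, with $k\geq0$ bounded and $1/2\leq c\leq2$. Then it defines a rigidly rotating spiral with $\phi_r\to\omega$.
\end{lemma}

\begin{proof}
Start a curve on $r=R_\mathrm{i}$ with contact angle $\vartheta_\mathrm{i}$ and curvature $-k$. The pairs $(\omega p,\omega q)$ and $(c,v)$ solve the same linear initial-value problem, so they agree. Since $rr'=c/\omega\geq1/(2\omega)$, the curve is a graph over $[R_\mathrm{i},\infty)$. It rotates rigidly because $c=\omega p$.

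The function $v$ is nondecreasing, and $v^2=\omega^2r^2-c^2\to\infty$. The integral $\int_s^{s+1}vk=\omega+c(s)-c(s+1)$ is bounded, as are $k''$ and $k'$. Hence $k\to0$. Now use $c'\leq\omega$ and \eqref{e:mv} on $[s-t,s]$ and $[s,s+t]$. This gives $\limsup_{s\to\infty}|c-1|\leq\omega t$ for every $t>0$. Thus $c\to1$ and $\phi_r=v/(rc)\to\omega$.
\end{proof}

\subsection{Nonnegative line tension: $\beta\leq0$}

The proof uses a monotone quadratic expression, a classical tool for third-order equations; see for instance \cite{Laz}.

\begin{proof}[Proof of Theorem~\ref{t:ex} for $\beta\leq0$]
\emph{Step 1: a linear problem.} Fix $S>2$, $\omega>0$, and a nondecreasing Lipschitz function $v\geq0$. Consider
\begin{equation}\label{e:lin}
k'''+\beta k'+vk=\omega,\qquad k(0)=0,\quad k(S)=\frac{\omega}{1+v(S)},\quad k''(S)=0 .
\end{equation}
Along solutions,
\[
H=k'k''+\tfrac12vk^2-\omega k\qquad\text{satisfies}\qquad H'=(k'')^2-\beta(k')^2+\tfrac12v'k^2\geq0 .
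\]
In the homogeneous problem, $\omega=0$, we have $H(S)=0$. At an interior extremum $s_*$ we have $H(s_*)\geq0$. So $H$ vanishes on $[s_*,S]$, $k$ is constant there, and $k(s_*)=k(S)=0$. The homogeneous problem therefore has only the trivial solution. Thus \eqref{e:lin} has a unique solution, which depends continuously on $(v,\omega)$.

For this solution $H(S)<0$, so $H<0$ on $[0,S]$. It follows that
\begin{equation}\label{e:cp}
k>0\quad\text{and}\quad vk<2\omega\qquad\text{at every critical point of }k .
\end{equation}
In particular $k>0$ on $(0,S]$. Then $H(0)=k'(0)k''(0)<0$ forces $k''(0)<0$.

Let $K=\max k$ and $c=1+\beta k+k''$. Since $c'=\omega-vk\leq\omega$, we obtain
\begin{equation}\label{e:cb}
1-(8+|\beta|)K-\omega\leq c\leq1+8K+\omega\qquad\text{on }[0,S].
\end{equation}
For the lower bound, compare $c(s)$ with $c(s')$, where $s'\in[s,s+1]$ is given by \eqref{e:mv}, or $s'=S$ if $s>S-1$. For the upper bound, take $s'\in[s-1,s]$, or $s'=0$ if $s<1$.

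\emph{Step 2: a fixed point.} Let $\chi(c)=\min\{2,\max\{1/2,c\}\}$. Consider the pairs $(v,\omega)$ in which $v$ is nondecreasing with Lipschitz constant at most $2$, $0\leq v(0)\leq2v_0$, and $\eps/2\leq\omega\leq2\eps$. They form a compact convex subset of $C^0([0,S])\times\R$. With $k$ from \eqref{e:lin}, the formulas
\[
\tilde v(s)=v_0\chi(c(0))+\int_0^s\min\{k,1\}\chi(c),\qquad \tilde\omega=\eps\chi(c(0))
\]
define a continuous map of this set into itself. By Schauder's theorem it has a fixed point.

\emph{Step 3: removing the cutoffs.} We claim that $K\leq C\eps^{1/2}$ at the fixed point. We may assume $K>\omega$, so that the maximum is attained at an interior point $s_*$. By \eqref{e:cb}, $k''\geq c-1\geq-(9+|\beta|)K$. Hence $k\geq K/2$ within distance $\ell=(9+|\beta|)^{-1/2}$ of $s_*$, and $s_*>\ell$ because $k(0)=0$. Using \eqref{e:cp},
\[
\tfrac12\ell K\min\{K/2,1\}\leq Kv(s_*)<4\eps ,
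\]
which proves the claim for small $\eps$. Now \eqref{e:cb} gives $|c-1|\leq C\eps^{1/2}$. The cutoffs are inactive, and \eqref{e:ode}--\eqref{e:ic} hold on $[0,S]$.

These bounds do not depend on $S$. They bound $k,k',k''$ uniformly and $v,k'''$ locally. By the Arzel\`a--Ascoli theorem, a subsequence converges as $S\to\infty$ to a solution to which Lemma~\ref{l:red} applies.
\end{proof}

\subsection{Negative line tension: $\beta>0$}

Now $H$ is no longer monotone, and at $v=0$ the first equation in \eqref{e:ode} has undamped oscillations. We separate these by factoring the third-order operator, and then apply Wa\.zewski's retraction argument \cite[Ch.~X]{Har}.

\begin{proof}[Proof of Theorem~\ref{t:ex} for $\beta>0$]
Let $\mu=\mu(v)$ be the real root of $\mu^3+\beta\mu=v$. Set
\[
\Gamma=\beta+\mu^2,\qquad Z=k'+\mu k-\omega/\Gamma .
\]
A direct calculation from \eqref{e:ode} gives
\begin{equation}\label{e:Z}
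\begin{gathered}
Z''-\mu Z'+\Gamma Z=g,\\
g=2\mu'k'+\mu''k-\mu\mu'k-(\omega/\Gamma)''+\mu(\omega/\Gamma)' .
\end{gathered}
\end{equation}
The quadratic form $W=(Z')^2-\mu ZZ'+\Gamma Z^2$ satisfies $2W\geq(Z')^2+\Gamma Z^2$ and
\begin{equation}\label{e:W}
W'=\mu W+\Gamma'Z^2-\mu'ZZ'+(2Z'-\mu Z)g .
\end{equation}
Define
\[
\rho(s)=\omega h^{1/2}(1+\rme^{-hs}),\qquad
\mathbf Z=\frac{\sqrt\Gamma}{\rho}\Big(Z'-\tfrac12\mu Z,\ \sqrt{\Gamma-\mu^2/4}\;Z\Big),
\]
so that $|\mathbf Z|^2=\Gamma W/\rho^2$. We look for a solution that stays in the tube $|\mathbf Z|\leq1$.

\emph{Step 1: initial data.} Prescribe $k(0)=0$ and $\mathbf Z(0)=\zeta$ in the closed unit disk. Since $\mu'(0)=0$, at $s=0$ we have $k'=Z+\omega/\Gamma$ and $k''=Z'-\mu k'$. Hence $k''(0)=\omega F(\zeta,v(0))$ with an explicit function $F$ for which $F$ and $v\partial_vF$ are bounded on $v\geq0$. With $\Omega=\omega/\eps$, the conditions \eqref{e:ic} become
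\[
\Omega=1+\eps\Omega F(\zeta,\Omega v_0),\qquad v(0)=\Omega v_0 .
\]
The first equation is a contraction on $[1/2,2]$, uniformly in $v_0\geq0$. Its solution $\Omega=1+\rmO(\eps)$ is continuous in $\zeta$.

\emph{Step 2: estimates in the tube.} Suppose that $|\mathbf Z|\leq1$ and $1/2\leq c\leq2$ on $[0,s_1]$. Then $\Gamma|Z|$ and $\sqrt\Gamma|Z'|$ are at most $3h^{1/2}\omega$. For small $\eps$ this gives
\begin{equation}\label{e:kz}
\frac{\omega}{2\Gamma}\leq k'+\mu k\leq\frac{2\omega}{\Gamma}.
\end{equation}
So $k\geq0$, and $v,\mu,\Gamma$ are nonnegative and nondecreasing. Recall that $\omega$ is comparable to $h^3$. We claim that on $[0,s_1]$,
\begin{equation}\label{e:three}
\mu\geq h/C\ \text{ for }s\geq1/h,\qquad k\leq Ch^2,\qquad vk\leq C\omega .
\end{equation}
For the first bound, suppose $\mu(1/h)\leq h$. Then \eqref{e:kz} yields $k\geq\omega s/C$ on $[0,1/h]$. Thus $v(1/h)\geq h/C$, and $\mu=v/\Gamma\geq h/C$ at that point. The second bound follows from $k'\leq2\omega/\beta$ for $s\leq1/h$ and $k'\leq2\omega/\beta-hk/C$ afterwards. For the third, the first two give
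\[
(vk)'+\mu vk\leq2\mu\omega+2k^2\leq C\omega\big(\mu+h\mathbf 1_{\{s\leq1/h\}}\big),
\]
and we integrate from $vk=0$ at $s=0$.

It follows that $\mu k$ and $|k'|$ are at most $C\omega/\Gamma$, and that $v''=k'c+k(\omega-vk)=\rmO(\omega)$. Hence
\[
0\leq\mu'=\frac{kc}{\beta+3\mu^2}\leq\frac{Ch^2}{\Gamma},\qquad
|\mu''|=\frac{|v''-6\mu(\mu')^2|}{\beta+3\mu^2}\leq\frac{C\omega}{\Gamma}.
\]
Inserting these bounds in \eqref{e:Z} gives $|g|\leq Ch^2\omega/\Gamma$. Moreover,
\[
k''=Z'+(\omega/\Gamma)'-\mu k'-\mu'k=\rmO(\omega),
\]
so $c=1+\rmO(h^2)$. By continuity, the assumption $1/2\leq c\leq2$ therefore holds for as long as the solution stays in the tube. The solution cannot blow up during that time.

\emph{Step 3: exit is transverse.} At the first point where $|\mathbf Z|=1$ we have $\sqrt W\geq\omega h^{1/2}/\sqrt\Gamma$, and so $|g|\leq Ch^{3/2}\sqrt W$. From \eqref{e:W} and $\Gamma'\geq0$,
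\[
(\log|\mathbf Z|^2)'\geq\mu-2\rho'/\rho-Ch^{3/2}\geq h/C-Ch^{3/2}>0 .
\]
Here we used $-\rho'/\rho\geq h/4$ for $s\leq1/h$, and \eqref{e:three} for $s\geq1/h$.

If every solution left the tube, the value of $\mathbf Z$ at exit would depend continuously on $\zeta$ and would define a retraction of the disk onto its boundary. This is impossible. So some solution stays in the tube for all $s\geq0$, and Lemma~\ref{l:red} applies to it.
\end{proof}

\section{Eigenvalues of the linearization near the eikonal limit}\label{s:4}

Fix $\vartheta_\mathrm{i}\in(0,\pi/2)$, $\rho_0>1$, and $B>0$. We allow all $|\beta|\leq B$ and all $R_\mathrm{o}\in[\rho_0R_\mathrm{i},\infty]$, so that $L\geq(\rho_0^2-1)/(2\eps)$. All constants and all $\rmO$- and $\rmo$-terms are uniform in $\beta$ and $R_\mathrm{o}$, and $\eps$ is small. Primes now denote derivatives in $x$. We use
\[
\tau=(E/v_0)^{1/3}\geq1,\qquad \xi=\int_0^x\tau .
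\]
Derivatives of $\tau$ satisfy $|\tau^{(j)}|\leq C\eps$ for $1\leq j\leq4$. For large $r$, $\xi$ is proportional to $r^{7/3}$, the scale identified in \cite{C}.

\subsection{The profile and its linearization}

We study the spirals of \cite[Thms.~3.1, 3.2]{C}. Since we need bounds that are uniform in $R_\mathrm{o}$, we construct them again. Let $|y|_*=\max_{0\leq j\leq3}\sup\tau^{3-j}|y^{(j)}|$.

\begin{proposition}\label{p:prof}
Equation \eqref{e:pde} has an equilibrium $Q=E+y$, $\mathcal M(Q)=\Omega$, with $|y|_*+|\Omega-1|\leq C\eps$. It is unique in a $|\cdot|_*$-ball of radius independent of $\eps$. It extends holomorphically in $\beta$, with the same bounds, to a complex neighborhood of $[-B,B]$ independent of $\eps$.
\end{proposition}

\begin{proof}
Consider first the linear equation
\begin{equation}\label{e:third}
y'''+\beta y'+Ey=g+A,
\end{equation}
where $g$ is bounded and continuous, $A$ is an unknown constant, and $y,y'$ are prescribed at the finite endpoints. For $U=(\tau^3y,\tau^2y',\tau y'')$ it reads
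\begin{equation}\label{e:sys}
U_\xi=(M+\rmO(\eps))U+(g+A)e_3,\qquad
M=\begin{pmatrix}0&1&0\\0&0&1\\-v_0&-\beta\tau^{-2}&0\end{pmatrix}.
\end{equation}
The polynomial $\nu^3+\beta\tau^{-2}\nu+v_0$ has no imaginary roots. Its roots have sum $0$ and negative product. So there is exactly one stable root $-\mu$, with eigenvector $(1,-\mu,\mu^2)$. The unstable eigenspace is a graph over $(U_1,U_2)$.

The matrices $M$ lie in a compact set of hyperbolic matrices, and $M_\xi=\rmO(\eps)$. By the standard results on slowly varying and perturbed systems \cite[Lectures 4 and 6]{Cop}, the homogeneous equation has an exponential dichotomy with uniform constants. Its projections are $\rmO(\eps)$-close to the spectral projections of $M$. Every bounded solution of \eqref{e:sys} is therefore a sum of four terms:
\begin{itemize}
\item a particular solution of size $\rmO(\sup|g|)$;
\item a particular solution $A(e_1/v_0+\rmO(\eps))$;
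\item a homogeneous solution that decays away from $x=0$;
\item if $L<\infty$, a homogeneous solution that decays away from $x=L$.
\end{itemize}
We must match $(U_1,U_2)$ at the endpoints. Up to $\rmO(\eps)$, the resulting linear system is block triangular. Its block at $x=0$ is $\left(\begin{smallmatrix}1/v_0&1\\0&-\mu\end{smallmatrix}\right)$, and its block at $x=L$ is the identity. Hence \eqref{e:third} is uniquely solvable, and $|y|_*+|A|$ is bounded by a constant times the sum of $\sup|g|$ and the boundary values of $|U_1|+|U_2|$. A Neumann series extends this to complex $\beta$ near $[-B,B]$.

Now let $Q=E+y$, so that $P^2=1-2Ey-y^2$. The equation $\mathcal M(Q)=\Omega$ is \eqref{e:third} with $A=\Omega-1$ and
\[
-g=E'''+\beta E'+(P-1)Q'''+P'Q''+\beta Q'(P^{-1}-1)+(P^{-1}-1-Ey).
\]
The boundary data are $y=0$ and $\tau^2y'=-\tau^2E'=\rmO(\eps)$. For small $|y|_*$ we have $|P-1|+\tau^{-1}|P'|\leq C|y|_*$. So $g=\rmO(\eps)$ at $y=0$, and $y\mapsto g$ is holomorphic with derivative of norm $\rmO(\eps+|y|_*)$. The contraction principle completes the proof.
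\end{proof}

For this profile,
\begin{equation}\label{e:coef}
|(P-1)^{(j)}|\leq C\eps\tau^j\quad(0\leq j\leq 3),\qquad |Q^{(j)}|\leq C\eps\tau^{j-3}\quad(1\leq j\leq3).
\end{equation}
The linearization of \eqref{e:pde} is
\[
\mathcal Lw=-P^3m',\qquad m=\Big(Pw''-\frac{QQ''}{P}w\Big)'+\frac{\beta w'}{P}+\frac{(1+\beta Q')Q}{P^3}w,
\]
with $w=w'=0$ at the finite endpoints. The neutral mode due to rotations does not appear in this formulation. By \eqref{e:coef},
\begin{equation}\label{e:m}
m=w'''+\beta w'+Ew+\sum_{j=0}^3\rmO(\eps\tau^{3-j})w^{(j)} .
\end{equation}

We consider $\mathcal L$ in $\rme^{\eta\xi}L^2$, with $0<\eta\leq v_0^{1/3}/3$, and write $w=\rme^{\eta\xi}u$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,L)$. Let $\cV$ be the closure of $C_c^\infty(0,L)$ in the norm
\[
\|u\|_\cV^2=\int|u''|^2+\tau^2|u'|^2+\tau^4|u|^2 .
\]
Define the form $\fa[u,f]=-\langle\rme^{-\eta\xi}\mathcal L(\rme^{\eta\xi}u),f\rangle$, integrating the leading term by parts twice. Let
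\[
\pi(x,\nu)=\nu^4+\beta\nu^2+E(x)\nu .
\]
Using \eqref{e:coef} and expanding $\pi(x,\eta\tau+\partial_x)$, we find
\begin{equation}\label{e:form}
\begin{split}
\fa[u,f]={}&\int u''\bar f''-4\eta\tau u''\bar f'-(6\eta^2\tau^2+\beta)u'\bar f'\\
&+\int\pi_\nu(x,\eta\tau)u'\bar f+\pi(x,\eta\tau)u\bar f+\rmO(\eps)\|u\|_\cV\|f\|_\cV .
\end{split}
\end{equation}
In particular, $\fa$ is bounded on $\cV$. For real $\beta$, the terms of odd order contribute only $\rmO(\eps)\|u\|_\cV^2$ to the real part, so
\begin{equation}\label{e:re}
\Re\fa[u,u]=\int|u''|^2-(6\eta^2\tau^2+\beta)|u'|^2+\pi(x,\eta\tau)|u|^2+\rmO(\eps)\|u\|_\cV^2 .
\end{equation}

If $L<\infty$, the weight has no effect on the spectrum. The next lemma shows that for $L=\infty$ it has no effect on the eigenvalues.

\begin{lemma}\label{l:growth}
Let $L=\infty$ and let $w$ solve $\mathcal Lw=\lambda w$ with $w(0)=w'(0)=0$. Then $\rme^{-\eta\xi}w\in\cV$ if and only if $w,\dots,w'''$ grow at most exponentially in $r$.
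\end{lemma}

\begin{proof}
One direction is clear, since $\xi/r\to\infty$. For the other, let $U=(\tau^3w,\tau^2w',\tau w'')$. By \eqref{e:m},
\[
U_\xi=(M+\rmO(\eps))U+P^{-1}m\,e_3,\qquad m_\xi=-\lambda\tau^{-4}P^{-3}U_1 .
\]
If $\rme^{-\eta\xi}w\in\cV$, these equations give $|U|+|m|=\rmO(\rme^{\eta'\xi})$ with $\eta'=2v_0^{1/3}/5>\eta$. As $\xi\to\infty$, the real parts of the unstable eigenvalues of $M$ tend to $v_0^{1/3}/2>\eta'$.

Let $\xi_1$ be large. Let $Y$ be a weight on $[\xi_1,\infty)$ with $Y(\xi_1)=1$ and $0\leq Y_\xi/Y\leq\eta'$, with equality on the right for large $\xi$. Variation of constants with the dichotomy yields
\[
\sup|U|/Y\leq C_0\big(|U(\xi_1)|+\sup|m|/Y\big)<\infty,
\]
where $C_0$ is independent of $\xi_1$ and $Y$. Take $K=1+4C_0|\lambda|$, and $\xi_1$ so large that $K\tau^{-4}\leq\eta'$ beyond it. Choose $Y_\xi/Y=K\tau^{-4}$ on $[\xi_1,\xi_2]$ and $Y_\xi/Y=\eta'$ afterwards. Integrating the equation for $m$ gives
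\[
\sup|m|/Y\leq|m(\xi_1)|+2|\lambda|K^{-1}\sup|U|/Y .
\]
So $\sup(|U|+|m|)/Y$ is bounded independently of $\xi_2$. Let $\xi_2\to\infty$. The claim follows since $\int_0^\xi\tau^{-4}\,\mathrm d\xi=v_0(E-v_0)/\eps\leq v_0r$.
\end{proof}

\subsection{The spectral theorem}

The dispersion relation at the core is $\lambda=-\pi(0,\nu)$. For $\beta\geq0$, define $\eta,\sigma>0$ by
\begin{equation}\label{e:eta}
32\eta^3+4\beta\eta=v_0,\qquad \sigma^2=3\eta^2+\beta/2,\qquad \nu_*=\eta+\rmi\sigma .
\end{equation}
Note that $\eta<v_0^{1/3}/3$. Substitution shows $\pi_\nu(0,\nu_*)=0$, so $\nu_*$ is a double root, with
\begin{equation}\label{e:lam}
\begin{aligned}
\lambda_*&:=-\pi(0,\nu_*)=\tfrac14\beta^2-2\beta\eta^2-24\eta^4-8\rmi\eta\sigma^3,\\
d&:=-\tfrac12\pi_{\nu\nu}(0,\nu_*)=4\sigma^2-12\rmi\eta\sigma .
\end{aligned}
\end{equation}
Let $\Lambda=(d\nu_*^2/v_0^2)^{1/3}$ be the principal root. Since $\arg d\in(-\pi/2,0)$ and $\arg\nu_*\in(0,\pi/2)$, we have $\Re\Lambda>0$. Denote the zeros of the Airy function by $-a_j$, with $a_1=2.338\ldots<a_2<\cdots$.

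For $\beta\geq0$ we use the weight $\eta$ from \eqref{e:eta}. For $\beta<0$ we use any fixed $\eta\leq v_0^{1/3}/3$ with $8\eta^3+B\eta\leq v_0/2$.

\begin{theorem}\label{t:spec}
Fix $n\in\mathbb N$. For small $\eps$, the operator $\mathcal L$ is sectorial with compact resolvent in $\rme^{\eta\xi}L^2$, and the following holds.
\begin{enumerate}
\item[(i)] For $\beta\in[-B,0)$, the spectrum lies in $\Re\lambda\leq-1/C$.
\item[(ii)] For $\beta\in[0,B]$, the spectrum in the half-plane
\[
\Re\lambda\geq\Re\lambda_*-\tfrac12(a_n+a_{n+1})\,\eps^{2/3}\Re\Lambda
\]
consists of exactly $2n$ algebraically simple eigenvalues $\lambda_j,\bar\lambda_j$, $1\leq j\leq n$. They depend smoothly on $\beta$, and
\[
\lambda_j=\lambda_*-a_j\Lambda\eps^{2/3}+\rmo(\eps^{2/3}),\qquad
\partial_\beta\lambda_j=-\nu_*^2+\rmo(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: energy estimates.} For $\beta<0$, drop the term $-\beta|u'|^2$ in \eqref{e:re} and complete the square. This gives
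\[
\Re\fa[u,u]\geq\int|u''+3\eta^2\tau^2u|^2+(v_0\eta-8\eta^4-B\eta^2)\tau^4|u|^2-C\eps\|u\|_\cV^2\geq\|u\|_\cV^2/C .
\]
In the last step we used the interpolation inequality $\int\tau^2|u'|^2\leq C\int|u''|^2+\tau^4|u|^2$.

For $\beta\geq0$, completing the square gives
\[
\Re\fa[u,u]=\int\big|u''+(3\eta^2\tau^2+\beta/2)u\big|^2-\Theta(\tau)|u|^2+\rmO(\eps)\|u\|_\cV^2,
\]
where, by \eqref{e:eta},
\[
\Theta(\tau)=\tfrac14\beta^2+2\beta\eta^2\tau^2-(24\eta^4+4\beta\eta^2)\tau^4\leq\Re\lambda_*-24\eta^4(\tau^4-1).
\]
Set
\[
G(u)=\int|u''+\sigma^2u|^2+(\tau^4-1)|u|^2 .
\]
We have $(\tau^2-1)^2\leq\tau^4-1$ and $\|u\|_\cV^2\leq C(G(u)+\|u\|^2)$. It follows that
\begin{equation}\label{e:coer}
\Re\fa[u,u]+\Re\lambda_*\|u\|^2\geq G(u)/C-Ch^2\|u\|^2 .
\end{equation}
In both cases $\fa$ is a closed sectorial form on $\cV$, and $\cV$ embeds compactly in $L^2$. This proves the first assertion and (i).

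To prove (ii) uniformly, we argue along arbitrary sequences $\eps\to0$, with admissible $L$ and convergent $\beta\in[0,B]$. In order to obtain the derivative in $\beta$, we also allow a convergent sequence $b\in\mathbb C$, $|b|\leq1$. From now on $\fa$ is the form at the parameter $\beta+h^2b$, while $\eta,\sigma,\nu_*,\lambda_*,d$ are still evaluated at $\beta$. The form changes by $\rmO(h^2)\|u\|_\cV\|f\|_\cV$, so \eqref{e:coer} remains valid. We pass to subsequences without comment.

\emph{Step 2: compactness of envelopes.} Let $X=hx$, and define unitary maps of $L^2(\R_+)$ by
\[
(J_\pm\Psi)(x)=h^{1/2}\rme^{\pm\rmi\sigma x}\Psi(hx).
\]
Extend functions on $(0,L)$ by zero, and note that $hL\to\infty$. Suppose that $u=u_\eps\in\cV$ satisfies
\begin{equation}\label{e:bdd}
h^{-2}G(u)+\|u\|^2\leq C .
\end{equation}
Define envelopes $A_\pm^\eps$ by $J_\pm A_\pm^\eps=(u'\pm\rmi\sigma u)/(\pm2\rmi\sigma)$. Then
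\[
u=J_+A_+^\eps+J_-A_-^\eps,\qquad A_\pm^\eps(0)=0,\qquad
\|\partial_XA_\pm^\eps\|=\frac{\|u''+\sigma^2u\|}{2\sigma h}\leq C .
\]
So the two clamped conditions on $u$ become one Dirichlet condition for each envelope.

We have $h^{-2}(\tau^4-1)\to4X/(3v_0^2)$ locally uniformly in $X$, and $\tau$ is increasing. Interpolating $u'$ between $u$ and $u''+\sigma^2u$ on $x>X_1/h$, we obtain
\[
\limsup_{\eps\to0}\int_{X_1}^\infty|A_\pm^\eps|^2\leq C/X_1 .
\]
Hence $A_\pm^\eps\to A_\pm$ strongly in $L^2$. By the Riemann--Lebesgue lemma,
\[
\langle u,J_\pm\Psi\rangle\to\langle A_\pm,\Psi\rangle,\qquad \|u\|^2\to\|A_+\|^2+\|A_-\|^2 .
\]
Applying the same lemma to $h^{-2}\int(\tau^4-1)|u|^2$ on bounded $X$-intervals shows that
\[
A_\pm\in\cV_0:=H_0^1(\R_+)\cap L^2(\R_+,X\,\mathrm dX).
\]

\emph{Step 3: the limit operator.} Let
\[
T_b=d\,\partial_X^2-\frac{\nu_*}{v_0}X-b\nu_*^2
\]
on $L^2(\R_+)$, with a Dirichlet condition at $0$ and with the limiting values of the parameters. Since $\Re d>0$ and $\Re\nu_*>0$, it is defined by a closed sectorial form on $\cV_0$ and has compact resolvent.

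Choose $\alpha$ with $\alpha^3=\nu_*/(v_0d)$ and $\arg\alpha\in(0,\pi/3)$. Then $d\alpha^2=\Lambda$. The $L^2$-solutions of $T_0\Psi=\zeta\Psi$, ignoring the boundary condition, are the multiples of $\Ai(\alpha X+\zeta/\Lambda)$. So the eigenvalues of $T_b$ are
\begin{equation}\label{e:airy}
-a_j\Lambda-b\nu_*^2,\qquad j\geq1 .
\end{equation}
They are algebraically simple, because $T_b$ is complex symmetric and
\[
\int_0^\infty\Ai(\alpha X-a_j)^2\,\mathrm dX=\alpha^{-1}\Ai'(-a_j)^2\neq0 .
\]

Let $u$ satisfy \eqref{e:bdd} and let $\Psi\in C_c^\infty(0,\infty)$. In \eqref{e:form} with $f=J_+\Psi$, move all derivatives onto $f$. On its support, $\tau=1+\rmO(h^2)$ and $E=v_0+h^2X/v_0+\rmO(h^4)$. The operator that acts on $\bar\Psi$ is, up to $\rmO(h^3)$,
\[
\pi\big(x,\nu_*+\eta(\tau-1)-h\partial_X\big)+h^2b\nu_*^2=-\lambda_*-h^2T_b+\rmo(h^2).
\]
Here we used $\pi_\nu(0,\nu_*)=0$. The remainder in \eqref{e:form} is $\rmO(h^3)$, since $\|u\|_\cV$ and $\|f\|_\cV$ are bounded. The same calculation applies at $\bar\nu_*$. Thus
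\begin{align}
\fa[u,J_+\Psi]+\lambda_*\langle u,J_+\Psi\rangle&=-h^2\langle A_+,T_b^*\Psi\rangle+\rmo(h^2),\label{e:tp}\\
\fa[u,J_-\Psi]+\bar\lambda_*\langle u,J_-\Psi\rangle&=\rmO(h^2).\label{e:tm}
\end{align}

\emph{Step 4: norm convergence of resolvents.} Let $T^\eps=h^{-2}(\rme^{-\eta\xi}\mathcal L\rme^{\eta\xi}-\lambda_*)$. By \eqref{e:coer}, for a large fixed $K$ the operator $K-T^\eps$ is invertible, and its inverse maps bounded sequences to sequences that satisfy \eqref{e:bdd}. Let $\Pi$ denote restriction to $(0,L)$. We claim that
\begin{equation}\label{e:res}
R^\eps:=J_+^{-1}(K-T^\eps)^{-1}\Pi J_+\longrightarrow(K-T_b)^{-1}\quad\text{in operator norm.}
\end{equation}
Since the limit is compact, it suffices to show that $g_\eps\rightharpoonup g$ implies $R^\eps g_\eps\to(K-T_b)^{-1}g$ strongly. The function $u=J_+R^\eps g_\eps$ solves
\[
h^{-2}\big(\fa[u,f]+\lambda_*\langle u,f\rangle\big)+K\langle u,f\rangle=\langle J_+g_\eps,f\rangle,\qquad f\in\cV .
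\]
Take $f=J_-\Psi$. By \eqref{e:tm}, $(\lambda_*-\bar\lambda_*)\langle u,J_-\Psi\rangle=\rmO(h^2)$. Since $\Im\lambda_*\neq0$, we get $A_-=0$, and so $R^\eps g_\eps\to A_+$ strongly. Next take $f=J_+\Psi$. By \eqref{e:tp}, $A_+\in\cV_0$ is the weak solution of $(K-T_b)A_+=g$. This proves \eqref{e:res}.

The nonzero eigenvalues of $R^\eps$ and $(K-T^\eps)^{-1}$ agree, with multiplicity. Isolated eigenvalues and their total multiplicities are stable under norm convergence \cite[Ch.~IV, \S3]{K}. So, on bounded sets, the eigenvalues of $T^\eps$ converge with multiplicity to \eqref{e:airy}.

\emph{Step 5: there are no other eigenvalues.} Let $b=0$, let $\lambda$ be an eigenvalue in the half-plane in (ii), and normalize its eigenfunction by $\|u\|=1$. Then \eqref{e:coer} implies \eqref{e:bdd}, and so $(A_+,A_-)\neq0$. Inserting $\fa[u,f]=-\lambda\langle u,f\rangle$ in \eqref{e:tp} and \eqref{e:tm} gives
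\[
(\lambda_*-\lambda)\langle u,J_+\Psi\rangle=\rmO(h^2),\qquad
(\bar\lambda_*-\lambda)\langle u,J_-\Psi\rangle=\rmO(h^2).
\]
Hence $\lambda$ is within $\rmO(h^2)$ of $\lambda_*$ or of $\bar\lambda_*$. Since $\mathcal L$ is real, Step 4 now gives the count and the expansion in (ii).

\emph{Step 6: dependence on $\beta$.} By Proposition~\ref{p:prof}, $\fa$ is a holomorphic family of forms in $b$ with fixed domain. For $b$ in a small fixed disk, the simple eigenvalue $\zeta_j^\eps(b)$ of $T^\eps$ near \eqref{e:airy} is therefore holomorphic \cite[Ch.~VII, \S4]{K}. By Step 4 it converges uniformly to $-a_j\Lambda-b\nu_*^2$. Cauchy's formula gives $\partial_b\zeta_j^\eps(0)\to-\nu_*^2$. Eigenvalues do not depend on the weight, by Lemma~\ref{l:growth}. So $\lambda_j(\beta+h^2b)=\lambda_*(\beta)+h^2\zeta_j^\eps(b)$ for small real $b$, and the proof is complete.
\end{proof}

\section{Onset of instability and nonlinear dynamics}\label{s:5}

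We keep the setting of Section~\ref{s:4} and take $B>\beta_*$, with $\beta_*$ from \eqref{e:crit}.

\begin{corollary}\label{c:crit}
Fix $n$. For small $\eps$ and $j\leq n$, the function $\Re\lambda_j$ has exactly one zero $\beta_j$ in $[0,B]$, and $\Re\partial_\beta\lambda_j>0$. We have
\[
\beta_j=\beta_*+K_j\beta_*^{-4/3}\eps^{2/3}+\rmo(\eps^{2/3}),\qquad
K_j=a_j\,\frac{\beta^{4/3}\Re\Lambda}{\sigma^2-\eta^2}\bigg|_{\beta=\beta_*},
\]
where $K_j\approx1.357\,a_j$ does not depend on $\vartheta_\mathrm{i}$. The semigroup generated by $\mathcal L$ in $\rme^{\eta\xi}L^2$ decays exponentially for $\beta\in[-B,\beta_1)$. For $\beta\in(\beta_j,B]$ there are at least $2j$ eigenvalues with positive real part.
\end{corollary}

\begin{proof}
Since $\nu_*$ is a double root, $\partial_\beta\lambda_*=-\nu_*^2$, whose real part is $\sigma^2-\eta^2>0$. Also $\Re\lambda_*<0$ at $\beta=0$. By \eqref{e:lam}, $\Re\lambda_*=0$ precisely when $\eta^2=\beta(\sqrt7-1)/24$. Inserting this in \eqref{e:eta} gives
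\[
v_0^2=16\eta^2(8\eta^2+\beta)^2=\tfrac{2}{27}(17+7\sqrt7)\beta^3,
\]
which is equivalent to $\beta=\beta_*$. The assertions now follow from Theorem~\ref{t:spec} and the fact that the growth bound of an analytic semigroup equals its spectral bound.

At $\beta_*$ we have $\sigma^2=\beta_*(\sqrt7+3)/8$. Thus $\sigma^2-\eta^2=\beta_*(\sqrt7+5)/12$ and $\Re\Lambda\approx0.8644\,\beta_*^{-1/3}$, which gives the value of $K_j$.
\end{proof}

Undoing the scaling in $\beta_1$ gives \eqref{e:crit}.

\begin{remark}\label{r:81}
The threshold predicted in \cite[\S4]{C} is the leading term of \eqref{e:crit} multiplied by $81^{1/3}\approx4.33$. The difference can be traced to a sign. The coefficient called $F$ there contains two terms with factors $4\overline m$ and $5V$, where $\overline m=\Phi_t=-\omega$. Identifying $\overline m$ with $+\omega$ produces the factor $5+4=9$ in the drift, in place of $5-4=1$. The drift enters $\beta_*^3$ squared.

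The simulations in \cite{C} use $V=D_4=1$, $R_\mathrm{i}=50$, and $\vartheta_\mathrm{i}=\pi/2-0.1$. For these values the second term in \eqref{e:crit} is many times larger than the first. They lie outside the asymptotic regime and do not test either constant.
\end{remark}

\begin{theorem}\label{t:nl}
Fix $n$, let $\rho_0R_\mathrm{i}\leq R_\mathrm{o}<\infty$, and let $\eps$ be small. Consider \eqref{e:pde} with perturbations of the spiral in $\mathcal D=H^4(0,L)\cap H_0^2(0,L)$.
\begin{enumerate}
\item[(i)] For $\beta\in[-B,\beta_1)$, sufficiently small perturbations exist for all $t\geq0$ and decay exponentially in $\mathcal D$. Moreover, $\Phi(r,t)-\phi(r)+\omega t$ converges exponentially to a constant.
\item[(ii)] For $\beta\in(\beta_1,B]$, the spiral is unstable in $\mathcal D$.
\item[(iii)] At each $\beta_j$, $j\leq n$, a branch of nonconstant time-periodic solutions $Q$ bifurcates from the spiral. Their angular frequency tends to $|\Im\lambda_j(\beta_j)|=8\eta\sigma^3|_{\beta_*}+\rmo(1)$ at the bifurcation point. After one period, the curve returns to a rotated copy of itself.
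\end{enumerate}
\end{theorem}

\begin{proof}
We use the following results from \cite[\S\S9.1, 9.3]{Lun}. Let $w_t=\mathcal F(w,\beta)$, where $\mathcal F$ is smooth from an open subset of $\mathcal D\times\R$ to $L^2$ and $\mathcal F(0,\beta)=0$. Suppose that $\mathcal F_w(0,\beta)$ is sectorial, with dense domain $\mathcal D$ and compact resolvent. Then $w=0$ is exponentially stable in $\mathcal D$ if the spectrum lies in $\Re\lambda<0$, and unstable if some eigenvalue has positive real part. If a simple pair of nonreal eigenvalues crosses the imaginary axis with nonzero speed, and no other eigenvalue lies on that axis, then a branch of periodic solutions bifurcates.

Let $w$ be the difference between $Q$ and the equilibrium of Proposition~\ref{p:prof}. Since $H^4\subset C^3$ and $P$ is close to $1$, equation \eqref{e:pde} has the stated form, with $\mathcal F_w(0,\beta)=\mathcal L$. Theorem~\ref{t:spec} and Corollary~\ref{c:crit} supply the spectral hypotheses. In particular, the real parts of $\lambda_1,\dots,\lambda_n$ are distinct, so only $\lambda_j$ and $\bar\lambda_j$ are imaginary at $\beta_j$.

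The statements about $\Phi$ follow by integrating $\Phi_t+\omega=-\eps(\mathcal M(Q)-\Omega)$ in time, since $Q$ determines $\Phi_r$.
\end{proof}

\section{Discussion and open problems}\label{s:6}

Rotating spirals exist for large cores up to perpendicular contact, whatever the sign of the line tension. For acute angles, their stability is decided in a layer of width $\eps^{-1/3}$ at the core, where the outward drift is weakest. The increase of the drift across this layer delays the instability by an amount of order $\eps^{2/3}$. To the order computed, the outer radius plays no role.

We have not determined the stability of the perpendicular spirals of Theorem~\ref{t:ex}, nor whether they are locally unique. The two terms in \eqref{e:crit} balance when $\beta_*\sim\eps^{2/7}$. This suggests, but does not prove, a threshold of order $\eps^{2/7}$ at $\vartheta_\mathrm{i}=\pi/2$. Obtuse angles and incompatible outer angles also remain open.

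The neighborhoods in Theorem~\ref{t:nl} depend on $\eps$ and $R_\mathrm{o}$. For $D_2<0$ we expect them to be very small, because perturbations are amplified as they travel outward. For the same reason, our stability statement for $R_\mathrm{o}=\infty$ is linear and concerns a weighted norm. It would be interesting to estimate the basin of attraction, and to decide whether the first Hopf bifurcation is subcritical, as suggested in \cite{C}.

\end{document}
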